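\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator*{\colim}{colim}
\def\O{\mathscr O}
\def\F{\mathscr F}
\def\G{\mathscr G}
\def\A{\mathscr A}
\def\M{\mathscr M}
\def\C{\mathscr C}
\def\E{\mathscr E}
\def\V{\mathbb V}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Ybar{\overline Y}
\newcommand{\Comm}{\mathscr{C}\!\mathit{omm}}
\newcommand{\abs}[1]{{\lvert#1\rvert}}
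\newcommand{\cell}[1]{\langle#1\rangle}

\begin{document}
\title[Koszul and Verdier duality in arbitrary characteristic]{Graph homology: Koszul and Verdier duality\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Verdier duality on the compactified moduli spaces of metric graphs corresponds to Koszul duality of modular operads over any commutative ring, and also for operads in spectra. Over fields of characteristic zero this is due to Lazarev--Voronov and Yu. In general the Koszul dual is a simplicial cooperad with divided powers. We determine exactly when the usual Feynman transform can take its place: in genus $g$ and characteristic $p>0$, this happens if and only if $p>g+1$ or $(g,p)=(2,3)$. As consequences, we describe the integral dualizing complexes of spaces of graphs and lift the Lie graph description of the homology of $\Out(F_g)$ to stable homotopy theory.
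\end{abstract}

\maketitle

\section*{Introduction}

Two different graph complexes describe the moduli space $Y_g$ of metric graphs of rank $g$. Its rational homology, which is that of the group $\Out(F_g)$, is computed by Lie graphs, while its rational cohomology with compact supports is computed by commutative graphs, see M.~Culler and K.~Vogtmann \cite{CulV} and M.~Kontsevich \cite{Kon}. Developing an idea of V.~Ginzburg and M.~Kapranov \cite{GK}, A.~Lazarev and A.~A.~Voronov traced this to an isomorphism of sheaves. They attached a complex $\F^\O$ on $Y_g$ to a cyclic operad $\O$ and proved that its Verdier dual is, up to a shift and an orientation twist, the complex attached to the dg-dual operad \cite[Theorem 3.9]{LV}. They expected a version for compactifications, and H.~Yu \cite{Yu} provided one: for a twisted modular operad $P$ with Feynman transform $\mathsf FP$,
\begin{equation}\label{classical}
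D\F^P\cong\F^{\mathsf FP}[-1]\tag{$*$}
\end{equation}
on the moduli space $\Ybar_{g,n}$ of stable metric graphs.

Both results concern operads of finite type over a field of characteristic zero. The restriction on the characteristic matters because graphs, unlike trees with labeled leaves, have automorphisms.

In this paper we remove these hypotheses. To a twisted modular operad $P$ over any commutative ring we assign its simplicial bar construction $BP$, a cooperad with divided powers. To any such cooperad $Q$ we assign an operad $\Omega Q$ and a complex of sheaves $\G^Q$ on $\Ybar_{g,n}$. Our main result, Theorem~\ref{main1}, gives isomorphisms
\[
D\G^{BP}\cong\F^P[-1],\qquad D\G^Q\cong\F^{\Omega Q}[-1],\qquad D\F^P\cong\G^{BP}[-1].
\]
The first two need no assumptions of flatness, boundedness or finiteness. The third needs only the reflexivity which is always required for dualizing twice. Theorem~\ref{main3} is the homotopy invariant counterpart, for untwisted operads in any presentably symmetric monoidal stable $\infty$-category, and Theorem~\ref{main4} covers ribbon graphs.

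Some change in the formulation is unavoidable. Theorem~\ref{main2} shows that over a field of characteristic $p>0$, the formula \eqref{classical} holds for all $P$ if and only if
\[
p>g+1\qquad\text{or}\qquad(g,p)=(2,3).
\]
In all other cases it fails already for a cyclic operad on the open moduli space, which is the setting of \cite{LV}.

Several of our tools have a history. Bar constructions made of trees with levels appear in the work of B.~Fresse \cite{Fre} and M.~Ching \cite{Ching}. The role of divided powers in Koszul duality is known from J.~Francis and D.~Gaitsgory \cite{FG} and from L.~Brantner, R.~Campos and J.~Nuiten \cite{BCN}; the latter also treat a strict and a homotopy version side by side, for operads based on rooted trees. That the integral homology of $\Ybar_{g,n}$ involves quotients of spheres by automorphism groups of graphs was exploited by D.~Allcock, D.~Corey and S.~Payne \cite{ACP}. Our contribution is the comparison with Verdier duality and the exact range of \eqref{classical}.

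\begin{notation}
The ground ring $k$ is an arbitrary commutative ring, except in Section~\ref{feynman}, where it is a field. Complexes are chain complexes of $k$-modules, possibly unbounded. We put $V^i=V_{-i}$ and $(V[1])_i=V_{i-1}$. The dual of $V$ is $V^*=\Hom(V,I)$, where $I$ is a fixed injective resolution of $k$, and $I=k$ for a field. We call $V$ \emph{reflexive} if $V\to V^{**}$ is a quasi-isomorphism. Perfect complexes are reflexive, and so are bounded complexes of finitely generated abelian groups when $k=\Z$.

For a simplicial object $V$ in complexes, $NV$ is the direct sum total complex of its normalization, that is, of the quotient by degenerate elements. Tensor products and other functors are applied to simplicial objects degreewise. We use the Eilenberg--Zilber theorem in the following form, cf.\ \cite[\S29]{May}: for simplicial abelian groups $X_i$, the Alexander--Whitney map
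\[
N(X_0\otimes\dots\otimes X_r)\to NX_0\otimes\dots\otimes NX_r
\]
is a chain homotopy equivalence, and the inverse and the homotopies are natural in each $X_i$. The same holds for the map from the diagonal of a bisimplicial object to its total complex.

A \emph{lattice} is a free abelian group of finite rank. Invariants, coinvariants and homotopy orbits of a group $G$ are written $V^G$, $V_G$ and $V_{hG}$.
\end{notation}

\section{Verdier duality for sheaves and cosheaves}
\label{verdier}

This section collects known facts, cf.\ \cite[Section 1]{LV} and \cite{Curry}. Let $X$ be a finite $\Delta$-complex whose closed simplices are embedded. We call its open simplices \emph{cells} and write $\sigma\le\tau$ if $\sigma$ is a face of $\tau$. A constructible complex of sheaves $\F$ is given by a covariant functor $\sigma\mapsto\F_\sigma$ from the poset of cells to complexes. A contravariant functor will be called a \emph{cosheaf}.

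The Verdier dual of $\F$ is defined by $R\Gamma(U,D\F)=R\Gamma_c(U,\F)^*$. Over any ring, cohomology with compact supports of the open star $\st\sigma$ is computed by the cellular complex
\[
C_c(\st\sigma,\F)=\bigoplus_{\tau\ge\sigma}\F_\tau[-\dim\tau].
\]
Consequently $D\F$ is represented by $\sigma\mapsto C_c(\st\sigma,\F)^*$, as in \cite[Proposition 1.6]{LV}.

\begin{defi}
The \emph{covariant Verdier dual} of a cosheaf $\A$ is the complex of sheaves
\[
(\V\A)_\sigma=\bigoplus_{\tau\ge\sigma}\A_\tau[\dim\tau].
\]
The right-hand side is regarded as a quotient of the cellular chain complex of $\A$, and the restriction maps are the projections.
\end{defi}

\begin{prop}\label{cellular}
There is a natural isomorphism $D\V\A\cong\A^*$ in the derived category of sheaves on $X$. If all $\A_\sigma$ are reflexive, then also $D(\A^*)\cong\V\A$.
\end{prop}

\begin{proof}
We have
\[
C_c(\st\sigma,\V\A)=\bigoplus_{\sigma\le\tau\le\upsilon}\A_\upsilon[\dim\upsilon-\dim\tau].
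\]
Send the terms with $\tau=\upsilon$ to $\A_\sigma$ by the structure maps of $\A$, multiplied by signs depending on $\dim\tau$, and send the other terms to zero. A term in which $\tau$ is a facet of $\upsilon$ contributes to the terms $(\tau,\tau)$ and $(\upsilon,\upsilon)$ through the same incidence number. The signs can therefore be chosen to give a chain map, natural in $\sigma$.

Filter the source by $\dim\upsilon$. The piece belonging to $\upsilon$ is the tensor product of $\A_\upsilon$ with the complex of the Boolean interval $[\sigma,\upsilon]$, which is contractible unless $\upsilon=\sigma$. Hence our map is a quasi-isomorphism, and dualizing it proves the first claim. The second follows from $D(\A^*)\cong\V(\A^{**})$.
\end{proof}

\section{Koszul duality for modular operads over a ring}
\label{koszul}

\subsection{Operads and cooperads}
A \emph{graph} will mean a stable graph in the sense of \cite{GetK}. It is finite and connected, it may have legs, and each vertex $v$ carries a genus $g(v)\ge0$ with $2g(v)-2+\abs{H(v)}>0$. Here $H(v)$ is the set of half-edges at $v$, legs included. The genus of $\Gamma$ is $b_1(\Gamma)+\sum g(v)$. For a subset $S$ of the set of edges $E(\Gamma)$, each vertex $v$ of the contraction $\Gamma/S$ comes from a graph $\Gamma_v$ and inherits its genus.

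A \emph{corolla} is a graph without edges; each vertex of a graph determines one. A graph \emph{of type} $c$ is a graph with an identification of $\Gamma/E(\Gamma)$ with the corolla $c$. There are finitely many such graphs up to isomorphism, and $\Aut\Gamma$ always denotes the automorphisms fixing the legs. An \emph{$\mathbb S$-module} is a functor $V$ from the groupoid of corollas to complexes.

Fix a \emph{cocycle} $\mathfrak D$ as in \cite[Section 4]{GetK}. It consists of invertible graded modules $\mathfrak D(\Gamma)$, equal to $k$ on corollas, with natural, associative and unital isomorphisms $\mathfrak D(\Gamma/S)\otimes\bigotimes_v\mathfrak D(\Gamma_v)\cong\mathfrak D(\Gamma)$. The untwisted case is $\mathfrak D=k$.

\begin{defi}
The complex of \emph{$V$-decorations} on $\Gamma$ is $\Gamma^V=\mathfrak D(\Gamma)\otimes\bigotimes_vV(v)$. For a lattice $W$, define an $\mathbb S$-module $W\cdot V$ by
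\[
(W\cdot V)(c)=\bigoplus_{\Gamma}\bigl(W^{\otimes E(\Gamma)}\otimes\Gamma^V\bigr)_{\Aut\Gamma},
\]
where $\Gamma$ runs over the isomorphism classes of graphs of type $c$.
\end{defi}

In particular, $(\Z^m\cdot V)(c)$ is the sum of the complexes $(\Gamma^V)_{\Aut(\Gamma,\kappa)}$ over the isomorphism classes of graphs with a labeling $\kappa:E(\Gamma)\to\{1,\dots,m\}$. We write $[\Gamma,\kappa,a]$ for the class of $a\in\Gamma^V$.

The next lemma is an operadic form of the semigroup law for sums over Feynman graphs, cf.\ \cite[Chapter 2]{Cos}.

\begin{lemma}\label{action}
There are natural isomorphisms $0\cdot V\cong V$ and $W\cdot(W'\cdot V)\cong(W\oplus W')\cdot V$. They define an action of the monoidal category of lattices under $\oplus$ on $\mathbb S$-modules.
\end{lemma}

\begin{proof}
The groupoid of graphs with a graph of type $v$ chosen for each vertex $v$ is equivalent to the groupoid of pairs $(\Gamma,S)$ with $S\subset E(\Gamma)$. Tensor products commute with colimits, so $W\cdot(W'\cdot V)$ is the colimit of $W^{\otimes E(\Gamma)\setminus S}\otimes W'^{\otimes S}\otimes\Gamma^V$ over such pairs. Summation over $S$ gives $(W\oplus W')^{\otimes E(\Gamma)}\otimes\Gamma^V$. For three lattices, both composite isomorphisms are the analogous summation over decompositions of $E(\Gamma)$ into three subsets.
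\end{proof}

Thus addition $W\oplus W\to W$ makes the functor $W\cdot{}$ a monad, and the diagonal $W\to W\oplus W$ makes it a comonad. The monad $\Z\cdot{}$ is that of \cite{GetK}.

\begin{defi}
A \emph{modular operad} is an algebra $\Z\cdot P\to P$ over the monad $\Z\cdot{}$. A \emph{$W$-cooperad} is a coalgebra $Q\to W\cdot Q$ over the comonad $W\cdot{}$.
\end{defi}

The cocompositions of $Q$ take values in coinvariants rather than invariants; this is what is meant by divided powers. A cyclic operad $\O$ with $\O(1)=k$, as in \cite{LV}, gives a modular operad which vanishes on corollas of positive genus.

It is convenient to write morphisms as though $W\cdot V$ were a Cartesian product, $P$ a set with an action of $\Z$, and $Q$ a set with a map $y\mapsto\bar y$ to $W$. For linear maps $\alpha,\beta$, the formulas
\[
(w,x)\mapsto(\alpha w,\beta(w)x),\qquad(w,y)\mapsto(\alpha w+\beta\bar y,y)
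\]
stand for the composites
\[
W'\cdot P\to(W''\oplus\Z)\cdot P\to W''\cdot P,\qquad
W'\cdot Q\to(W'\oplus W)\cdot Q\to W''\cdot Q.
\]
By Lemma~\ref{action} and (co)associativity, these morphisms compose according to their formulas.

\subsection{Bar and cobar constructions}
Let $K=\Z[\Delta^1]/\Z[\{0\}]$, a contractible simplicial lattice. The group $K_m$ has a basis $u_0,\dots,u_m$, where $u_j$ is the simplex with $j$ zeros. We have $d_iu_j=u_{j-1}$ for $i<j$ and $d_iu_j=u_j$ for $i\ge j$, except that $d_mu_m=0$. Let $L=K/\Z u_0$, the reduced chains of the simplicial circle, and let $s:L_m\to K_m$ be the splitting given by $u_1,\dots,u_m$. For a simplicial operator $\theta$, define $t_\theta:L_m\to\Z$ by
\[
\theta(sl)=s(\theta l)+t_\theta(l)u_0.
\]
Then $t_{\theta'\theta}=t_\theta+t_{\theta'}\theta$.

From now on an \emph{operad} is a simplicial object in modular operads, ordinary modular operads being the constant ones. A \emph{cooperad} is a simplicial $\mathbb S$-module $Q$ with a simplicial map $Q\to L\cdot Q$ making each $Q_m$ an $L_m$-cooperad.

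\begin{defi}
The \emph{bar construction} of an operad $P$ and the \emph{cobar construction} of a cooperad $Q$ are given by
\begin{align*}
(BP)_m&=L_m\cdot P_m,&\theta(l,x)&=(\theta l,\,t_\theta(l)\,\theta x),\\
(\Omega Q)_m&=\Z\cdot Q_m,&\theta(z,y)&=(z-t_\theta(\bar y),\,\theta y).
\end{align*}
The coaction $(l,x)\mapsto(l,l,x)$ makes $BP$ a cooperad, and the action $(z',z,y)\mapsto(z'+z,y)$ makes $\Omega Q$ an operad.
\end{defi}

For constant $P$, the object $(BP)_m$ is spanned by the elements $[\Gamma,\kappa,a]$. The face $d_0$ composes the decorations along the edges labeled $1$. For $0<i<m$, the face $d_i$ merges the labels $i$ and $i+1$. The face $d_m$ kills every graph with an edge labeled $m$. So $BP$ is the usual simplicial bar construction of $P$, obtained by taking indecomposables in its resolution by free modular operads.

Our formulas imitate twisted Cartesian products. The following proposition likewise imitates the equivalence between $G$-spaces and spaces over $BG$ in \cite{DDK}.

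\begin{prop}\label{inverse}
There are natural morphisms of operads $\Omega BP\to P$ and of cooperads $Q\to B\Omega Q$. Both are simplicial homotopy equivalences of the underlying simplicial $\mathbb S$-modules.
\end{prop}

\begin{proof}
The morphisms are $(z,l,x)\mapsto zx$ and $y\mapsto(\bar y,0,y)$. The maps
\begin{align*}
\Omega BP&\to K\cdot P,&(z,l,x)&\mapsto(sl-zu_0,\,zx),\\
B\Omega Q&\to K\cdot Q,&(l,z,y)&\mapsto(s(l-\bar y)+zu_0,\,y)
\end{align*}
are invertible, and they commute with simplicial operators by the definition of $t_\theta$. They identify our morphisms with the maps $K\cdot P\to0\cdot P$ and $0\cdot Q\to K\cdot Q$. Now $K$ is simplicially homotopy equivalent to $0$, and any functor applied degreewise preserves simplicial homotopies.
\end{proof}

\section{Sheaves on spaces of metric graphs}
\label{metric}

\subsection{Metric graphs}
Fix a corolla $c$ of genus $g$ with $n$ legs. All graphs in this section have type $c$. Let $\Ybar_{g,n}$ be the space of isomorphism classes of graphs with positive edge lengths of sum $1$, in which an edge is contracted when its length tends to zero. This compact space is the tropical moduli space of \cite{CGP}. The graphs whose vertices all have genus zero form an open subset $Y_{g,n}$, and $Y_{g,0}=Y_g$ is the quotient of Outer Space by $\Out(F_g)$.

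Let $\ell_1<\dots<\ell_r$ be the distinct edge lengths of a metric graph. They determine a surjection $\lambda:E(\Gamma)\to\{1,\dots,r\}$. The points with a given isomorphism class of $(\Gamma,\lambda)$ form a cell of dimension $r-1$. Its closure is the simplex
\[
0\le\ell_1\le\dots\le\ell_r,\qquad\sum_i\abs{\lambda^{-1}(i)}\,\ell_i=1,
\]
which is embedded, since the $\ell_i$ can be read off the list of edge lengths. Hence Section~\ref{verdier} applies to $\Ybar_{g,n}$.

For any nonzero function $\lambda:E(\Gamma)\to\Z_{\ge0}$, let $\cell{\Gamma,\lambda}$ be the cell containing the point with edge lengths proportional to $\lambda$. If $\lambda$ is a surjection onto $\{1,\dots,r\}$, the faces of $\cell{\Gamma,\lambda}$ are the cells $\cell{\Gamma,\mu\lambda}$, one for each monotone surjection $\mu:\{0,\dots,r\}\to\{0,\dots,r'\}$ with $r'\ge1$. The $i$th facet, $0\le i<r$, corresponds to merging $i$ and $i+1$.

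\begin{defi}\label{sheaves}
Let $\sigma=\cell{\Gamma,\lambda}$, where $\lambda$ is a surjection onto $\{1,\dots,r\}$.
\begin{enumerate}
\item For an operad $P$, put
\[
\A^P_\sigma=N\bigl((\Gamma^P)_{\Aut(\Gamma,\lambda)}\bigr).
\]
Composition along contracted edges makes $\A^P$ a cosheaf. We set $\F^P=(\A^P)^*$.
\item For a cooperad $Q$, put
\[
\G^Q_\sigma=N\bigl((L^{\otimes E(\Gamma)}\otimes\Gamma^Q)_{\Aut(\Gamma,\lambda)}\bigr).
\]
This is the direct summand of $N(L^r\cdot Q)(c)$ indexed by $(\Gamma,\lambda)$. The restriction map to $\G^Q_\sigma$ from the face given by $\mu$ is the corresponding component of
\[
\mu^*:L^{r'}\cdot Q\to L^r\cdot Q,\qquad(l_1,\dots,l_{r'},y)\mapsto(l_{\mu(1)},\dots,l_{\mu(r)},y),\quad\text{where }l_0=\bar y.
\]
\end{enumerate}
\end{defi}

The maps $\mu^*$ are functorial in $\mu$, and the component of $\mu^*$ with target $\G^Q_\sigma$ vanishes on all summands except the one indexed by $\cell{\Gamma,\mu\lambda}$. Therefore $\G^Q$ is a complex of sheaves. In characteristic zero, $\F^P$ is the complex of \cite{LV,Yu}, where it is described on orbi-simplices and the passage to invariants is implicit.

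\subsection{The duality theorem}

\begin{theorem}\label{main1}
Let $k$ be a commutative ring, $\mathfrak D$ a cocycle, $P$ an operad and $Q$ a cooperad. There is a natural quasi-isomorphism $\G^{BP}[-1]\to\V\A^P$. Consequently, there are natural isomorphisms in the derived category of sheaves on $\Ybar_{g,n}$:
\begin{enumerate}
\item $D\G^{BP}\cong\F^P[-1]$;
\item $D\G^Q\cong\F^{\Omega Q}[-1]$;
\item $D\F^P\cong\G^{BP}[-1]$, provided that the complexes $\A^P_\sigma$ are reflexive.
\end{enumerate}
\end{theorem}

\begin{proof}
Statements (1) and (3) follow from the first assertion and Proposition~\ref{cellular}. By Proposition~\ref{inverse}, the map $\G^Q\to\G^{B\Omega Q}$ is a homotopy equivalence on every stalk, so (2) follows from (1).

We turn to the first assertion. Before normalization, $\G^{BP}_\sigma$ is the diagonal of the bisimplicial object formed by applying the same construction to the constant operads $P_j$. By the Eilenberg--Zilber theorem, it suffices to construct a natural quasi-isomorphism for constant $P$.

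\emph{The two sides.} Fix a cell $\sigma$ of dimension $r-1$. Then $\G^{BP}_\sigma=NT_\sigma$, where $(T_\sigma)_m$ is a summand of
\[
(L_m^r\cdot L_m\cdot P)(c)=(L_m^{r+1}\cdot P)(c).
\]
Number the copies of $L_m$ by $0,\dots,r$, giving the number $0$ to the copy which comes from $BP$. Then $(T_\sigma)_m$ is the sum of the complexes $(\Gamma^P)_{\Aut(\Gamma,\lambda,\kappa)}$ over the isomorphism classes of graphs with two functions
\[
\lambda:E(\Gamma)\to\{0,\dots,r\},\qquad\kappa:E(\Gamma)\to\{1,\dots,m\},\qquad\text{where }\cell{\Gamma,\lambda}=\sigma.
\]
We denote its generators by $[\Gamma,\lambda,\kappa,a]$. The simplicial operators act on $\kappa$ as in $BP$, with one exception: $d_0$ gives zero unless $\lambda$ vanishes on all edges with $\kappa=1$. A generator is degenerate if $\kappa$ is not surjective. If $\sigma$ is the face of $\sigma'$ given by $\mu$, the restriction map is
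\begin{equation}\label{restriction}
[\Gamma,\lambda,\kappa,a]\mapsto\sum_{\mu\lambda'=\lambda,\ \cell{\Gamma,\lambda'}=\sigma'}[\Gamma,\lambda',\kappa,a].
\end{equation}

Let $U_\sigma$ be the quotient of $BP(c)$ which retains only the elements $[\Gamma,\kappa,a]$ with $E(\Gamma)\neq\emptyset$ and $\cell{\Gamma,\kappa}\ge\sigma$. When $\kappa$ is surjective, $d_m$ vanishes and $d_0,\dots,d_{m-1}$ are the structure maps of $\A^P$ for the facets of $\cell{\Gamma,\kappa}$. Thus $NU_\sigma=(\V\A^P)_\sigma[1]$.

\emph{The comparison map.} Say that $\kappa$ \emph{refines} $\lambda$ if $\kappa(e)\le\kappa(e')$ implies $\lambda(e)\le\lambda(e')$. Our description of faces shows the following.
\begin{itemize}
\item[$(\dagger)$] If $\cell{\Gamma,\kappa}\ge\sigma$, then $\kappa$ refines exactly one $\lambda:E(\Gamma)\to\{0,\dots,r\}$ with $\cell{\Gamma,\lambda}=\sigma$. Otherwise it refines none.
\end{itemize}
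Define $\rho:T_\sigma\to U_\sigma$ by
\[
\rho[\Gamma,\lambda,\kappa,a]=
\begin{cases}
[\Gamma,\kappa,a]&\text{if $\kappa$ refines $\lambda$,}\\
0&\text{otherwise.}
\end{cases}
\]
By $(\dagger)$, the value of $\rho$ on the sum in \eqref{restriction} is $[\Gamma,\kappa,a]$ if $\kappa$ refines $\lambda$ and $\cell{\Gamma,\kappa}\ge\sigma'$, and is zero otherwise. So $\rho$ commutes with restrictions.

It clearly commutes with degeneracies, so compatibility with faces need only be checked for surjective $\kappa$. Then $d_m$ vanishes on both sides. Let $i<m$. If $\kappa$ does not refine $\lambda$, the same is true in every nonzero face of the generator, and both $\rho d_i$ and $d_i\rho$ kill it. Otherwise $\lambda=\nu\kappa$ for a monotone surjection $\nu:\{0,\dots,m\}\to\{0,\dots,r\}$. In this case $\rho d_i$ gives the $i$th face of $[\Gamma,\kappa,a]$ if $\nu(i)=\nu(i+1)$, and gives zero if not. The equality $\nu(i)=\nu(i+1)$ says precisely that the $i$th facet of $\cell{\Gamma,\kappa}$ has $\sigma$ as a face. Hence $\rho d_i=d_i\rho$.

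\emph{The map $N\rho$ is a quasi-isomorphism.} Filter both sides by the number of edges of $\Gamma$. The filtrations are finite, and passing to the associated graded complexes removes $d_0$. Using $(\dagger)$ for the target, both graded complexes split over the isomorphism classes of pairs $(\Gamma,\lambda)$ with $\cell{\Gamma,\lambda}=\sigma$. Fix such a pair and put $E=E(\Gamma)$, $E_i=\lambda^{-1}(i)$ and $G=\Aut(\Gamma,\lambda)$.

Let $C(E)=N(L^{\otimes E})$. This is the reduced chain complex of the sphere $S^E=(S^1)^{\wedge E}$, and its basis in degree $m$ consists of the surjections $\kappa:E\to\{1,\dots,m\}$. The surjections refining $\lambda$ are the concatenations of basis elements of $C(E_0),\dots,C(E_r)$. So the corresponding summand of the graded map is
\begin{equation}\label{graded}
\bigl(C(E)\otimes\Gamma^P\bigr)_G\to\bigl(C(E_0)\otimes\dots\otimes C(E_r)\otimes\Gamma^P\bigr)_G.
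\end{equation}
It is induced by the map $C(E)\to\bigotimes_iC(E_i)$ which splits concatenations into their factors and kills the other basis elements.

The latter is the Alexander--Whitney map for $L^{\otimes E}=\bigotimes_iL^{\otimes E_i}$. Indeed, the front $j$-face of $u_h\in L_m$ is nonzero exactly when $h\le j$, and its back $(m-j)$-face is nonzero exactly when $h>j$. The group $G$ preserves each $E_i$, so by naturality this map is a $G$-equivariant chain homotopy equivalence. It remains a homotopy equivalence after tensoring with $\Gamma^P$ and taking coinvariants. Thus \eqref{graded} is a quasi-isomorphism, and so is $N\rho$.
\end{proof}

Let $\Comm$ be the untwisted modular operad with $\Comm(c)=k$ for all $c$ and with identity compositions. Then $\F^{\Comm}$ is the constant sheaf, and part (3) gives the following.

\begin{cor}
Over any commutative ring, the dualizing complex of the topological space $\Ybar_{g,n}$ is $\G^{B\Comm}[-1]$.\qed
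\end{cor}

\begin{rem}
On $Y_{g,n}$ only the genus zero part of $B\Comm$ is involved. It consists of the chains of doubly suspended partition complexes, whose duals govern partition Lie algebras \cite{BCN}. Over $\Z$ these take the place which the Lie operad has in the formula of \cite{LV} for the rational dualizing sheaf.
\end{rem}

\section{The Feynman transform in positive characteristic}
\label{feynman}

In this section $k$ is a field of characteristic $p$, and $P$ is an ordinary modular operad with finite-dimensional components, twisted by a cocycle $\mathfrak D$. For a finite set $E$, let $\Det(E)=\Lambda^{\abs E}(k^E)[\abs E]$. Put $\mathfrak D^\vee(\Gamma)=(\Det(E(\Gamma))\otimes\mathfrak D(\Gamma))^*$.

The \emph{Feynman transform} $\mathsf FP$ of \cite{GetK} is the free $\mathfrak D^\vee$-twisted modular operad on $P^*$. Its differential is the sum of the internal one and a derivation. On $P(v)^*$ this derivation is the sum, over the one-edge graphs $\Theta$ of type $v$, of the duals of the compositions along $\Theta$, with weights $1/\abs{\Aut\Theta}$. Since $\abs{\Aut\Theta}\le2$, this makes sense for $p\ne2$. For $p=2$ we use it only in genus zero, where $\Aut\Theta$ is trivial, and for operads with zero compositions, where the derivation is zero.

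\begin{lemma}\label{auto}
Let $p$ be an odd prime dividing $\abs{\Aut\Gamma}$, where $\Gamma$ has genus $g$. Then $p\le g+1$. If $p=g+1$, a Sylow $p$-subgroup of $\Aut\Gamma$ has order $p$ and moves exactly $p$ edges.
\end{lemma}

\begin{proof}
Replacing the genus of each vertex by that many loops, we may assume that all vertices have genus zero. Let $\phi$ be an automorphism of order $p$, with $a$ free orbits of edges and $b$ free orbits of vertices. As $p$ is odd, an edge preserved by $\phi$ is fixed pointwise. Thus $a>0$, and every half-edge at a moved vertex belongs to a moved edge. This gives $2a\ge3b$, hence $a>b$. Comparing Euler characteristics, we get
\[
g=b_1(\Gamma/\phi)+(p-1)(a-b)\ge p-1.
\]

In the case of equality, $\Gamma/\phi$ is a tree and $a=b+1$. The images of the moved edges form a forest. If it contains $b'$ images of fixed vertices, it has $b+b'-a=b'-1$ components. Each component has at least two leaves, whereas images of moved vertices have valence at least three. Therefore $b'\ge2(b'-1)$, which forces $b'=2$, $b=0$ and $a=1$. So $\phi$ moves just $p$ parallel edges joining two distinct vertices. These are the only nonseparating edges of $\Gamma$, and so they do not depend on $\phi$. A Sylow subgroup thus acts faithfully on this set of $p$ edges.
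\end{proof}

\begin{theorem}\label{main2}
Let $2g-2+n>0$.
\begin{enumerate}
\item If $p=0$, or $p>g+1$, or $(g,p)=(2,3)$, then for all $\mathfrak D$ and $P$ there is a natural isomorphism $D\F^P\cong\F^{\mathsf FP}[-1]$ in the derived category of sheaves on $\Ybar_{g,n}$.
\item In every other case there is a cyclic operad $P$ with finite-dimensional components for which $D\F^P$ and $\F^{\mathsf FP}[-1]$ are not isomorphic, even on $Y_{g,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{cellular}, $D\F^P\cong\V\A^P$. We first describe the other side. Let $\sigma$ be a cell of dimension $r-1$. By Lemma~\ref{action},
\begin{equation}\label{stalk}
\F^{\mathsf FP}_\sigma=\bigoplus_{(\Gamma,\lambda)}\bigl(\Det(E(\Gamma))\otimes\Gamma^P\bigr)^{\Aut(\Gamma,\lambda)},
\end{equation}
where the sum is over the classes of $\lambda:E(\Gamma)\to\{0,\dots,r\}$ with $\cell{\Gamma,\lambda}=\sigma$. We regard its elements as isomorphism invariant functions $f(\Gamma,\lambda)$. Restriction sends $f$ to the function $f(\Gamma,\mu\lambda')$. Apart from the internal differential, $df(\Gamma,\lambda)$ is a sum over the vertices $v$ of $\Gamma$ and the one-edge graphs $\Theta$ of type $v$, with weights $1/\abs{\Aut\Theta}$. The summand is obtained by inserting $\Theta$ at $v$, extending $\lambda$ by zero, evaluating $f$, and contracting the new edge.

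\emph{A comparison map.} Assume that $p\ne2$ or $g=0$. If the fibers of a labeling $\kappa$ have at most two elements, then $\Aut(\Gamma,\kappa)$ is a $2$-group, and it is trivial for $g=0$. So its order is invertible in $k$. A bijective labeling $\kappa$ orders the edges and thus trivializes $\Det(E(\Gamma))$. If moreover $\cell{\Gamma,\kappa}\ge\sigma$, let $f_\kappa\in\Gamma^P$ correspond to $f(\Gamma,\lambda)$ under this trivialization, with $\lambda$ given by $(\dagger)$. Define
\[
\eta:\F^{\mathsf FP}_\sigma\to NU_\sigma=(\V\A^P)_\sigma[1],\qquad
\eta(f)=\sum_{(\Gamma,\kappa)}\frac{[\Gamma,\kappa,f_\kappa]}{\abs{\Aut(\Gamma,\kappa)}},
\]
where the sum is over the classes of bijective labelings with $\cell{\Gamma,\kappa}\ge\sigma$. By $(\dagger)$, the map $\eta$ commutes with restrictions.

To see that it is a chain map, we use that a sum over a finite groupoid with weights $1/\abs{\Aut}$ can be computed fiberwise along any functor. For an inner face $d_i$, the fiber consists of the two orderings of the edges whose labels are merged. They give opposite trivializations, so $d_i\eta=0$. For $d_0$, the fiber over $(\Gamma,\kappa)$ is the groupoid of pairs $(v,\Theta)$, and summing over it gives the differential described above.

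Now filter by the number of edges, as in the proof of Theorem~\ref{main1}, and keep the notation used there. Put $q=\abs E$ and $C=k\otimes\bigotimes_iC(E_i)$. The graded pieces of $\eta$ are obtained by applying to the terms $A$ of the complex $\Gamma^P$ a natural map
\[
(\Det(E)\otimes A)^G\to(C\otimes A)_G.
\]
The only homology of $C$ is $\Det(E)$, in the top degree $q$. It is spanned by the alternating sum of the bijective labelings refining $\lambda$. For $j=q$ and $j=q-1$, the module $C_j$ is a permutation module whose stabilizers have invertible order. Hence the norm $(C_j\otimes A)_G\to(C_j\otimes A)^G$ is an isomorphism for these $j$. The composite of our map with the norm is the inclusion of $(\Det(E)\otimes A)^G$ in $(C_q\otimes A)^G$. Since taking invariants is left exact, our map induces an isomorphism
\begin{equation}\label{top}
(\Det(E)\otimes A)^G\cong H_q\bigl((C\otimes A)_G\bigr).
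\end{equation}

\emph{Proof of} (1). By \eqref{top}, it suffices to show that $(C\otimes A)_G$ has no homology below degree $q$. This is clear if $\abs G$ is invertible. By Lemma~\ref{auto}, the only remaining case is $(g,p)=(2,3)$, with a Sylow subgroup $H\subset G$ of order $3$ which moves a set $E'$ of three edges.

By transfer, $(C\otimes A)_G$ is a retract of $(C\otimes A)_H$. The Eilenberg--Zilber theorem gives $H$-equivariant homotopy equivalences
\[
C\simeq k\otimes C(E)\simeq k\otimes C(E')\otimes C(E\setminus E')\simeq k\otimes C(E')[q-3].
\]
The complex $C(E')$ is an exact sequence $C(E')_3\to C(E')_2\to C(E')_1\to0$. The right exact functor $(-\otimes A)_H$ preserves its exactness, which proves (1).

\emph{Proof of} (2) \emph{for odd $p$.} If $p\ge5$, take two vertices joined by $p$ edges. If $p=3$, so that $g\ge3$, take the complete graph on four vertices. In both cases there is a rotation $\phi$ of order $p$ fixing a vertex $w$. Attach legs and loops at $w$, fixed by $\phi$, to obtain a graph $\Gamma$ of genus $g$ with $n$ legs. Let $H$ be the group generated by $\phi$, and let $J$ be its set of orbits on half-edges.

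For a corolla of genus zero with set of legs $S$, let $P$ have as a basis the pairs consisting of a permutation of $S$ and a map $S\to J$. Place $P$ in degree zero and let all compositions be zero. Decorate $\Gamma$ by sending each half-edge to its orbit, and by taking the permutation $\phi$ at fixed vertices and the identity at moved ones. An automorphism preserving this decoration commutes with $\phi$ on the $p$ moved half-edges at $w$. It therefore agrees with a power of $\phi$ there, and hence everywhere. So $\Gamma^P$ has $k[G/H]$ as a direct summand, where $G=\Aut\Gamma$.

Let $\sigma=\cell{\Gamma,1}$ be the point at which all edges have equal length. As the compositions vanish, both stalks at $\sigma$ coincide with their associated graded complexes. By \eqref{top}, $\eta$ is injective on homology, and its image consists of the top homology of each summand. One of the summands contains
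\[
(C(E)\otimes k[G/H])_G=k\otimes C(E)_H
\]
as a direct summand. This is the reduced chain complex of $S^E/H$.

The complement of the invariants in $\R^E$ has dimension $p-1$ for $p\ge5$ and dimension $4$ for $p=3$. Thus $S^E/H$ is an iterated suspension of a lens space of dimension at least $3$ with fundamental group $H$. The first homology of that lens space with coefficients in $k$ gives a nonzero class below the top degree. The two stalks therefore have homology of different finite total dimensions.

\emph{Proof of} (2) \emph{for $p=2$.} Here $g\ge1$, so there is a trivalent graph $\Gamma$ in $Y_{g,n}$ with a loop. Let $M$ be the two-term complex $k\hookrightarrow k[S_3/A_3]$ of $S_3$-modules. Let $P$ be $M$ on the corolla of genus zero with three legs, and zero on all others. Take $\sigma=\cell{\Gamma,\lambda}$ with $\lambda$ bijective. This is a maximal cell, and $G=\Aut(\Gamma,\lambda)$ is generated by the reversals of loops.

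Up to shift, the stalks of $\V\A^P$ and $\F^{\mathsf FP}$ at $\sigma$ are $(\Gamma^P)_G$ and $(\Gamma^P)^G$. Both are tensor products over the vertices. A vertex without a loop contributes $M$, and a vertex with a loop contributes $M_{S_2}$ or $M^{S_2}$, respectively. The complexes $M$ and $M_{S_2}=(k\xrightarrow{0}k)$ have nonzero homology, while $M^{S_2}=(k\xrightarrow{1}k)$ is acyclic. So the second stalk is acyclic and the first is not.
\end{proof}

\begin{rem}
In the range of part (1), Theorem~\ref{main1} gives $\G^{BP}\cong\F^{\mathsf FP}$. In particular, for $p=0$ Theorem~\ref{main1} specializes to the duality isomorphism of \cite{Yu}. That isomorphism restricts on $Y_g$ to the one of \cite{LV}, as explained in \cite{Yu}.
\end{rem}

\section{Operads in spectra}
\label{spectra}

Coinvariants reflect the topology of the space $\Ybar_{g,n}$, but they do not preserve quasi-isomorphisms. We now replace them by homotopy orbits. Let $\C$ be a presentably symmetric monoidal stable $\infty$-category, such as spectra or the derived category of a ring. We take $\mathfrak D$ to be trivial and consider only constant operads and the functor $B$. The task is to make our formulas homotopy coherent, and this turns out to involve no choices.

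\subsection{Coherence}
Let $\mathsf{Cor}$ be the groupoid of corollas, $\mathsf{Agg}$ the groupoid of their finite disjoint unions, and $\mathrm{CMon}$ the $\infty$-category of $E_\infty$-spaces. With Day convolution, $\mathscr P=\Fun(\mathsf{Agg},\mathrm{CMon})$ is the free presentably symmetric monoidal semiadditive $\infty$-category on $\mathsf{Cor}$, see \cite[Section 4.8.1]{HA} and \cite{GGN}. In other words, $\mathbb S$-modules in $\C$ are the same as colimit preserving symmetric monoidal functors $\mathscr P\to\C$.

The endofunctors of $\mathscr P$ of this kind form a monoidal $\infty$-category $\E=\Fun(\mathsf{Cor},\mathscr P)$. It acts on $\mathbb S$-modules in $\C$, and the action preserves sifted colimits. This is the usual construction of the composition product, cf.\ \cite{BCN}. We describe objects of $\E$ by their action on a variable $\mathbb S$-module $V$. Replacing $\mathrm{CMon}$ by abelian groups gives an ordinary monoidal category $\E_\Z$ and a monoidal \emph{linearization} functor $\E\to\E_\Z$.

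Call $X\in\E$ \emph{graphical} if each $X(V)(c)$ is a finite sum of terms $(\Gamma^V)_{hG}$ with $G\subset\Aut\Gamma$. An automorphism of a graph is determined by its action on half-edges. So $G$ acts freely on the set of isomorphisms between the union of the vertices of $\Gamma$ and a given object of $\mathsf{Agg}$. It follows that a graphical object is obtained from a functor $\mathsf{Cor}\times\mathsf{Agg}\to\{\text{finite sets}\}$ by taking free $E_\infty$-spaces. A morphism between the linearizations of two such objects is a natural family of integer matrices.

\begin{lemma}\label{rigid}
If all entries of these matrices are $0$ or $1$, the space of lifts of the morphism to $\E$ is contractible.
\end{lemma}

\begin{proof}
The space of maps between the free $E_\infty$-spaces on finite sets $S$ and $S'$ is $(\coprod_jBS_j)^{S\times S'}$. Its component over a matrix $(a_{ss'})$ is $\prod BS_{a_{ss'}}$, which is contractible under our assumption. The space of lifts is a limit of such components over $\mathsf{Cor}\times\mathsf{Agg}$.
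\end{proof}

Consider a diagram of algebras and modules, or of coalgebras and comodules, in $\E_\Z$, with chosen lifts of its objects. If all its structure maps, including the iterated ones, satisfy Lemma~\ref{rigid}, then it has an essentially unique lift to $\E$. Indeed, the diagram is a map from an ordinary colored non-$\Sigma$ operad $\mathscr J$ to $\E_\Z$ or to its opposite. The assumption says that the full suboperad of $\mathscr J\times_{\E_\Z}\E$ on the chosen objects maps to $\mathscr J$ by an equivalence. The same argument lifts left comodule structures on diagrams of free right modules, because a map out of a free module is a map in $\E$ out of its generators.

We apply this to the following operations from Sections~\ref{koszul} and \ref{metric}, taken before normalization:
\begin{itemize}
\item the algebra $\mathsf M(V)=\Z\cdot V$ and the simplicial coalgebra $\mathsf L(V)=L\cdot V$;
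\item the simplicial right $\mathsf M$-module $\mathsf K(V)=B(\Z\cdot V)=K\cdot V$, with its left $\mathsf L$-coaction;
\item the right $\mathsf M$-modules $\mathsf A_\sigma(V)=\A_\sigma^{\Z\cdot V}$ and the simplicial right $\mathsf L$-comodules $\mathsf R_\sigma(V)=\G_\sigma^{L\cdot V}$, as diagrams in $\sigma$.
\end{itemize}
In the last item, the values are regarded as constant $\mathbb S$-modules. Replacing coinvariants by homotopy orbits lifts the objects. The sources and targets of all structure maps are then graphical, by the proof of Lemma~\ref{action}.

Each iterated structure map is a block of a map $\alpha\cdot V$ for a homomorphism of lattices $\alpha$. This homomorphism adds up several copies of $\Z$, applies a simplicial operator, and repeats coordinates, so its matrix has entries $0$ and $1$. The matrix of $\alpha\cdot V$ is a direct sum of matrices $\alpha^{\otimes E(\Gamma)}$, and has the same property. Hence all these structures lift to $\E$.

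\subsection{Duality}
A \emph{modular operad in} $\C$ is an $\mathbb S$-module $P$ with an action of $\mathsf M$. A \emph{cooperad} is a simplicial $\mathbb S$-module $Q$ with a coaction of $\mathsf L$. Using relative tensor and cotensor products in each simplicial degree, put
\[
BP=\mathsf K\otimes_{\mathsf M}P,\qquad
\A^P=\mathsf A\otimes_{\mathsf M}P,\qquad
\G^Q=\abs{\mathsf R\mathbin{\square}_{\mathsf L}Q}.
\]
The modules $\mathsf K_m$ and $\mathsf A_\sigma$ are free, and the comodules $(\mathsf R_\sigma)_m$ are cofree. So these products are split, and for $\sigma$ as in Definition~\ref{sheaves} we get
\[
\A^P_\sigma\simeq(\Gamma^P)_{h\Aut(\Gamma,\lambda)},\qquad
\G^Q_\sigma\simeq\bigl(S^{E(\Gamma)}\otimes\Gamma^{\abs Q}\bigr)_{h\Aut(\Gamma,\lambda)}.
\]

Verdier duality is now the equivalence between $\C$-valued sheaves and cosheaves which sends $\F$ to $\Gamma_c(-,\F)$, see \cite[Theorem 5.5.5.1]{HA}, and \cite{Aoki} for cell complexes. Its inverse $\V$ is given on constructible cosheaves by
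\[
(\V\A)_\sigma=\operatorname{cofib}\Bigl(\colim_{\tau\not\ge\sigma}\A_\tau\to\colim_\tau\A_\tau\Bigr).
\]

\begin{theorem}\label{main3}
For every modular operad $P$ in $\C$ there is a natural equivalence
\[
\V\A^P\simeq\G^{BP}[-1]
\]
of $\C$-valued sheaves on $\Ybar_{g,n}$.
\end{theorem}

\begin{proof}
Consider the classes of pairs $(\Gamma,\kappa)$ with $E(\Gamma)\ne\emptyset$ and $\kappa:E(\Gamma)\to\{1,\dots,m\}$. Together with a base point, they are the $m$-simplices of a simplicial set $Z$, whose operators are those of $BP$ with the corolla sent to the base point. Its realization is the suspension of $(\Ybar_{g,n})_+$. The simplices with $\cell{\Gamma,\kappa}\le\tau$ form a subobject $Z_\tau$ with realization $\Sigma(\bar\tau_+)\simeq S^1$.

For a cosheaf $\A$, let $U_\sigma(\A)$ be the coend of $\tau\mapsto Z_\tau$ with the quotient of $\A$ supported on the cells $\tau\ge\sigma$. Then $\abs{U_\sigma(\A)}\simeq(\V\A)_\sigma[1]$, naturally in $\sigma$ and $\A$. In degree $m$, the object $U_\sigma(\A)$ is the sum of the $\A_{\cell{\Gamma,\kappa}}$ over the simplices with $\cell{\Gamma,\kappa}\ge\sigma$, just as in the proof of Theorem~\ref{main1}.

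Put $\mathsf U_\sigma=U_\sigma(\mathsf A)$ and $\mathsf T_\sigma=\mathsf R_\sigma\mathbin{\square}_{\mathsf L}\mathsf K$. These are diagrams of simplicial right $\mathsf M$-modules with graphical terms. Split limits are preserved by every functor, so
\[
\G^{BP}_\sigma\simeq\abs{\mathsf T_\sigma\otimes_{\mathsf M}P},\qquad
(\V\A^P)_\sigma[1]\simeq\abs{\mathsf U_\sigma\otimes_{\mathsf M}P}.
\]
For the same reason, the linearizations of $\mathsf T$ and $\mathsf U$ are the objects $T$ and $U$ from the proof of Theorem~\ref{main1}, formed for the free operad $\Z\cdot V$. Both $\rho$ and the structure maps of $U$ send basis elements to basis elements or to zero, and the structure maps of $T$ are again blocks of maps $\alpha\cdot V$ as above. By Lemma~\ref{rigid} and the uniqueness of lifts, $\rho$ lifts to a map $\mathsf T\to\mathsf U$ of diagrams of right modules.

It remains to show that this map induces an equivalence. By the bar resolution of $P$, it suffices to prove that $\abs{\mathsf T_\sigma(V)}\to\abs{\mathsf U_\sigma(V)}$ is an equivalence for every $\mathbb S$-module $V$ in $\C$. Every $V$ is the image of the tautological $\mathbb S$-module in $\Fun(\mathsf{Agg},\mathrm{Sp})$ under a colimit preserving symmetric monoidal functor. So we may take $V$ to be the tautological one.

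Evaluate at an object of $\mathsf{Agg}$. Both sides become realizations of simplicial spectra whose terms are finite sums of copies of the sphere spectrum. They are connective, and the map on integral homology is induced by $N\rho$. The proof that $N\rho$ is a quasi-isomorphism used only that $\Gamma\mapsto\Gamma^P$ is a functor with respect to isomorphisms and contractions, so it applies here. An integral homology isomorphism of connective spectra is an equivalence.
\end{proof}

Let $\Comm$ now denote the suspension spectrum of the terminal modular operad in spaces. The genus zero components of $\abs{B\Comm}$ are dual to the components of the spectral Lie operad \cite{Ching}. The following is thus a stable homotopy version of Kontsevich's description of $H_\bullet(\Out(F_g),\mathbb Q)$ by Lie graphs.

\begin{cor}
For $g\ge2$ there is an equivalence of spectra
\[
\Sigma^\infty_+B\Out(F_g)\simeq\Gamma_c\bigl(Y_g,\G^{B\Comm}\bigr)[-1].
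\]
\end{cor}

\begin{proof}
By Theorem~\ref{main3}, the right-hand side is the value of the cosheaf $\A^{\Comm}$ on $Y_g$. This is the colimit of $\Sigma^\infty_+B\Aut(\Gamma,\lambda)$ over the cells of $Y_g$. The groups $\Aut(\Gamma,\lambda)$ are the stabilizers for the action of $\Out(F_g)$ on Outer Space, so this colimit is the suspension spectrum of the Borel construction of that action. Outer Space is contractible by \cite{CulV}.
\end{proof}

\section{Ribbon graphs}

The duality theorem for non-$\Sigma$ operads in \cite[Section 4]{LV} extends in the same way. Decorate each vertex $v$ of a graph by the homeomorphism class of a compact connected oriented surface with nonempty boundary, with first Betti number $g(v)$, and with $H(v)$ embedded in its boundary. When an edge is contracted, attach a band at its two half-edges, respecting the orientations. Define corollas, types, operads and cooperads using these decorated graphs.

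A decoration of a vertex of genus zero is a cyclic order on $H(v)$. Hence every non-$\Sigma$ cyclic operad, extended by zero, is an operad in this sense. Let $c$ be the corolla without legs decorated by a surface of genus $\gamma$ with $b\ge1$ boundary components, where $2-2\gamma-b<0$. The metric graphs of type $c$ form a compact space $\overline{\M}_{\gamma,b}$. Its open subset on which all vertices have genus zero is the space $\M_{\gamma,b}$ of metric ribbon graphs with unlabeled boundary components.

\begin{theorem}\label{main4}
Theorems~\ref{main1} and \ref{main3} hold for decorated graphs. In particular, for a non-$\Sigma$ cyclic operad $\O$ over any commutative ring there is a natural isomorphism $D\G^{B\O}\cong\F^\O[-1]$ on $\overline{\M}_{\gamma,b}$. If the complexes $\A^\O_\sigma$ are reflexive, then also $D\F^\O\cong\G^{B\O}[-1]$.
\end{theorem}

\begin{proof}
The proofs of those theorems use three properties of graphs. There are finitely many graphs of each type. Graphs with a subset of edges are equivalent, associatively, to graphs with a graph inserted at each vertex. An automorphism is determined by its action on half-edges. Decorated graphs have all three properties, since a vertex admits finitely many decorations and the result of attaching bands does not depend on their order.
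\end{proof}

\begin{rem}
The bound in Theorem~\ref{main2} depends on which automorphism groups occur. We do not determine its analogue for the spaces $\M_{\gamma,b}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACP} D.~Allcock, D.~Corey, S.~Payne, \emph{Tropical moduli spaces as symmetric $\Delta$-complexes}, Bull. London Math. Soc. \textbf{54} (2022).

\bibitem{Aoki} K.~Aoki, \emph{Posets for which Verdier duality holds}, arXiv:2202.05312.

\bibitem{BCN} L.~Brantner, R.~Campos, J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem{CGP} M.~Chan, S.~Galatius, S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.

\bibitem{Ching} M.~Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. \textbf{9} (2005).

\bibitem{Cos} K.~Costello, \emph{Renormalization and effective field theory}, Amer. Math. Soc., 2011.

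\bibitem{CulV} M.~Culler, K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986).

\bibitem{Curry} J.~Curry, \emph{Dualities between cellular sheaves and cosheaves}, arXiv:1607.06942.

\bibitem{DDK} E.~Dror, W.~G.~Dwyer, D.~M.~Kan, \emph{Equivariant maps which are self homotopy equivalences}, Proc. Amer. Math. Soc. \textbf{80} (1980).

\bibitem{FG} J.~Francis, D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. \textbf{18} (2012).

\bibitem{Fre} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346} (2004).

\bibitem{GGN} D.~Gepner, M.~Groth, T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{GetK} E.~Getzler, M.~Kapranov, \emph{Modular operads}, Compositio Math. \textbf{110} (1998).

\bibitem{GK} V.~Ginzburg, M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994).

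\bibitem{Kon} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem{LV} A.~Lazarev, A.~A.~Voronov, \emph{Graph homology: Koszul and Verdier duality}, Adv. Math. \textbf{218} (2008); arXiv:math/0702313.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{May} J.~P.~May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{Yu} H.~Yu, \emph{The equivalence between Feynman transform and Verdier duality}, J. Homotopy Relat. Struct. \textbf{16} (2021); arXiv:1610.09439.

\end{thebibliography}

\end{document}
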